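\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{crl}{Corollary}
\newtheorem{defin}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\top}
\newcommand{\eps}{\varepsilon}
\newcommand{\Risk}{\mathcal{R}}
\newcommand{\MDSp}{\textup{MDS+}}
\newcommand{\MDSs}{\textup{MDS}\ensuremath{^\star}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\osc}{osc}

\title{Optimal Multidimensional Scaling of Noisy Data\\ of Arbitrary Intrinsic Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Peterfreund and Gavish found the best eigenvalue shrinker, \MDSp, for multidimensional scaling of $n$ noisy points in $\R^p$, when the intrinsic dimension $d$ is fixed and $n/p$ converges. We remove every assumption on $d$, on $p$ and on the singular values of the point cloud, and we compete with all embedding algorithms, including those that know these singular values. We show that \MDSp{} is uniformly asymptotically optimal if and only if $d=o(n)$. We then construct a polynomial-time shrinkage algorithm, \MDSs, which is asymptotically optimal for all point clouds at once: its excess risk is a vanishing fraction of the minimax risk in dimension $d$, uniformly in $d$ and $p$. When $d$, $n$ and $p$ are comparable, this fraction is $(\log n)^{-1+o(1)}$ or smaller, and no algorithm can guarantee $o((\log n)^{-2})$.
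\end{abstract}

\section{Introduction}

Multidimensional Scaling (MDS) reconstructs a point cloud from its pairwise distances. It converts the squared distances into a similarity matrix $S=\sum_i y_i^2u_iu_i^\T$ and uses the leading vectors $y_iu_i$ as coordinates. When the points are measured in a high-dimensional space with ambient noise, both the $y_i$ and the $u_i$ are distorted.

Peterfreund and Gavish \cite{PG} proposed the coordinates $\eta(y_i)u_i$, for a shrinker $\eta$. Their main theorem identifies the continuous shrinker $\eta^*$ with the smallest limiting Procrustes loss, and they call the resulting algorithm \MDSp. The theorem concerns a cloud of fixed dimension $d$, with fixed and distinct singular values, as $n/p$ tends to a positive limit. It leaves open whether an algorithm of another kind can do better, and what to do when $d$ is large. We answer both questions.

\subsection{Optimality among all algorithms}

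Our benchmark is the smallest risk that an arbitrary algorithm can guarantee if it is told the singular values of the cloud. The excess risk over this benchmark is the \emph{regret}.

Our first contribution is a finite-sample bound: the regret of \MDSp{} is at most a fraction $C(d/n)^{1/18}$ of the minimax risk in dimension $d$. The aspect ratio is unrestricted, and the singular values may be repeated, unbounded, or close to the detection threshold.

\subsection{Breakdown of \MDSp{} in high intrinsic dimension}

Our second contribution is the converse. Once $d$ is proportional to $n$, the regret of \MDSp{} is of the same order as the minimax risk. The eigenvectors inside the noise bulk, which \MDSp{} discards, have become useful.

\subsection{An optimal algorithm for every dimension}

For large $d$ the loss no longer splits into one term per eigenvalue, because the aligning rotation couples all the coordinates. Our third and main contribution is an algorithm, \MDSs, which is optimal nonetheless. It estimates the loss of piecewise constant shrinkers from the data, minimizes the estimate, and departs from \MDSp{} only if the estimated gain is significant. It is not told $d$. Its regret vanishes at a logarithmic rate, and we prove that a logarithmic rate is unavoidable.

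\subsection{Related work}

\paragraph{Fixed rank.}
The closest work is \cite{PG}. Optimal shrinkage at fixed rank has been developed for many losses \cite{GD,DGJ} and for extreme aspect ratios \cite{DF}. For spiked covariance matrices under the Frobenius and Stein losses, \cite{DGJ} also proves optimality among equivariant procedures. Error bounds and minimax rates for classical MDS, under various noise models, appear in \cite{LXS,VA}.

\paragraph{Growing rank.}
For matrix denoising under the \emph{Frobenius} loss, the rank-one formulas persist at sublinear rank \cite{HK,PBM}, and rotationally invariant estimators handle proportional rank \cite{BABP,TEKMZ,PM}. That loss decouples along the singular vectors, and its Bayes rule is a posterior mean. Neither holds for the Procrustes loss. We know of no earlier optimality result for Procrustes shrinkage at growing rank.

\paragraph{Techniques.}
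We borrow several devices. Adding and subtracting auxiliary noise is the coupled bootstrap of \cite{OLT}, and removing bias with imaginary noise goes back to \cite{St}. Polynomial approximation and moment matching for nonsmooth functionals come from \cite{LNS,CL,WY}. Th\'epaut and Verzelen \cite{TV} applied them to the nuclear norm, and our logarithmic lower bound is an analogue of theirs. The band reduction of a spiked Gaussian matrix is that of \cite{BV}.

\subsection{Outline}
Section \ref{s:setup} defines the problem and the algorithm. Section \ref{s:results} states the results, Section \ref{s:disc} discusses them, and Section \ref{s:proofs} proves them.

\section{Problem setup}\label{s:setup}

\subsection{Notation}
The operator, Frobenius and nuclear norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$. The positive part of a number or symmetric matrix is $(\cdot)_+$. A scalar added to a matrix stands for that multiple of $I$. The symbol $\T$ denotes transposition without conjugation. The letters $c,C$ denote positive absolute constants, which may change from line to line. Throughout, $m=n-1$ exceeds an absolute constant, and $\lambda=\log m$.

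\subsection{Setup}
Each of $n$ centered points in $\R^p$ is perturbed by independent $N(0,\sigma^2I/p)$ noise, and we observe the pairwise distances. Both $p$ and $\sigma$ are known. This is the noise model of \cite{PG}, since i.i.d.\ orthogonally invariant noise is Gaussian.

The distances determine, and are determined by, the centered Gram matrix. In an orthonormal basis of the complement of $(1,\dots,1)\in\R^n$, the observation is therefore
\[
S=YY^\T,\qquad Y=X+Z\in\R^{m\times p},
\]
where $Z$ has i.i.d.\ $N(0,\sigma^2/p)$ entries. We let $A=XX^\T$. The cloud $X$ has rank at most $d$, where $1\le d\le\min(m,p)$, and singular values $x_1,\dots,x_d\ge0$. Put
\[
\beta=m/p,\qquad \tau^2=\sigma^2(\beta+\sqrt\beta),\qquad y_+=\sigma(1+\sqrt\beta).
\]
Outside Sections \ref{s:results} and \ref{s:disc} we choose units with $\sigma^2=p$. Then $Z$ is standard Gaussian, $\tau^2=m+\sqrt{mp}$ and $y_+=\sqrt m+\sqrt p=\tau^2/\sqrt m$.

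\subsection{Loss and regret}
The loss of an embedding $\hat X$, of any dimension, is $\min_O\|\hat XO-X\|_F^2$, where $O$ is orthogonal and the matrices are padded with zero columns. It depends only on $A$ and $G=\hat X\hat X^\T$, and equals the squared Bures--Wasserstein distance \cite{BJL}
\[
L(G,A)=\tr G+\tr A-2\tr(G^{1/2}AG^{1/2})^{1/2}.
\]
An \emph{algorithm} is any measurable, possibly randomized, map $\hat G$ from $S$ to positive semidefinite matrices. Its risk is $\Risk(\hat G,X)=\E L(\hat G,A)$.

\begin{defin}
The optimal risk and the regret are
\[
\Risk^*(X)=\inf_{\hat G}\sup_{X'}\Risk(\hat G,X'),\qquad
\Reg(\hat G,X)=\Risk(\hat G,X)-\Risk^*(X),
\]
where $X'$ ranges over the matrices with the same singular values as $X$.
\end{defin}

An orthogonally equivariant algorithm, such as any fixed shrinker, has the same risk at all these $X'$. Its regret is thus nonnegative.

\subsection{Shrinkage}
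For $\psi:[0,\infty)\to[0,\infty)$ and $M=\sum y_i^2u_iu_i^\T$, write $\psi[M]=\sum\psi(y_i)u_iu_i^\T$. The shrinker $\psi$ yields the embedding $\psi[S]$, with Gram matrix $\psi[S]^2$. The shrinker of \MDSp{} vanishes on $[0,y_+]$, and above $y_+$ it is given by
\begin{equation}\label{eta}
\eta^*(y)^2=\frac{z^2-mp}{z+m},\qquad\text{where}\quad y^2=m+p+z+\frac{mp}z,\quad z>\sqrt{mp}.
\end{equation}
We also use the crude shrinker $s(y)=((y^2-p)_++\tau^2)^{1/2}$.

\subsection{The \MDSs{} algorithm}
Absolute constants $K,\Lambda,c_0,C_0,K'$ are fixed, in this order, in the proofs. Put
\[
\alpha=\lambda^{-8},\quad \kappa=\sqrt{1+\alpha^{-2}},\quad
k=\lfloor c_0\lambda/\log\lambda\rfloor,\quad \eps=C_0(\log\lambda)^2/\lambda .
\]
Let $\mathcal T$ be the degree-$k$ Chebyshev polynomial of the interval $[-\Lambda,1-\eps^2/\Lambda]$, normalized by $\mathcal T(1)=1$, and define the polynomial
\[
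\mathcal P(t)=t^2\int_0^1 z\,\frac{1-\mathcal T(zt)}{1-zt}\,dz .
\]
\begin{enumerate}
\item \emph{Split the data.} Take any $m\times p$ matrix $Y$ with $YY^\T=S$. Draw independent standard Gaussian matrices $Z',Z''$, and set
\[
Y_1=Y+\alpha Z',\qquad Y_2=Y-Z'/\alpha+\mathrm i\kappa Z'',\qquad S_1=(Y_1Y_1^\T-\alpha^2p)_+ .
\]
Let $y_1',\dots,y_m'$ be the eigenvalues of $S_1^{1/2}$.
\item \emph{Form the candidates.} Cut $\R$ into \emph{cells} of length $\lambda^{-5}\sqrt m$, so that at most $2m/\lambda^2$ of the $y_j'$ are closer than $\lambda^{-7}\sqrt m$ to an endpoint. Such a shift of the grid exists by averaging. A cell is \emph{crowded} if it contains at least $m/\lambda^{10}$ of the $y'_j$; there are $N\le\lambda^{10}$ crowded cells. For $\vartheta\in[0,1]^N$, let $\psi_\vartheta=s$ outside the crowded cells, and on a crowded cell $I$ let
\[
\psi_\vartheta^2=(1-\vartheta_I)(s_I-K\tau)_+^2+\vartheta_I(s_I+K\tau)^2,\qquad s_I=\inf\nolimits_I s .
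\]
\item \emph{Estimate the loss.} Put $\Pi=s[S_1]$ and $\tilde E=\Pi^2-Y_2Y_2^\T-\eps^2\tau^2$. For a shrinker $\psi$, put $H=\psi[S_1]$, $R_w=H^2(H^2\Pi^2+w^2)^{-1}$ and
\begin{equation}\label{Lhat}
\hat L(\psi)=\operatorname{Re}\tr\Big[(H-\Pi)^2+(H-\Pi)\Pi^{-1}\tilde E+\frac2\pi\int_0^\infty\mathcal P(R_w\tilde E)\,dw\Big].
\end{equation}
\item \emph{Minimize.} Compute $\hat\vartheta$ by the gradient descent of Lemma \ref{l:opt}.
\item \emph{Decide.} If $\hat L(\eta^*)\le\hat L(\psi_{\hat\vartheta})+K'\eps m\tau^2$, return $\eta^*[S]$. Otherwise return $\psi_{\hat\vartheta}[S]$.
\end{enumerate}
The joint law of $(S,Y_1Y_1^\T,Y_2Y_2^\T)$ does not depend on the factor chosen in step 1, so in the proofs we take the true $Y$. The algorithm is orthogonally equivariant. The integrand in \eqref{Lhat} is a rational function of degree $O(mk)$ with known poles, and is integrated by residues. Thus \MDSs{} uses polynomially many arithmetic operations, eigendecompositions and Gaussian samples.

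\section{Results}\label{s:results}

Our main result holds for every point cloud.

\begin{thm}\label{t:main}
Let $\eps_m=(\log\log m)^2/\log m$. For all $p$ and $d$, and every $X$ of rank at most $d$,
\[
\Reg(\MDSs,X)\le C\tau^2\min\big\{d\,(d/m)^{1/18},\ m\,\eps_m\big\}\le C\eps_m^{1/19}\,d\tau^2 .
\]
Moreover, with probability at least $1-Ce^{-cm}$, the loss of \MDSs{} is at most that of \MDSp.
\end{thm}

When $d=o(n)$, the optimal risk has a closed form and \MDSp{} attains it. Define
\[
\ell(x)=x^2-\frac{(x^4-\beta\sigma^4)_+}{x^2+\beta\sigma^2},\qquad \mathcal L=\sum_{i=1}^d\ell(x_i),
\]
and note that $\sup\ell=\sigma^2\max(\beta,\sqrt\beta)\in[\tau^2/2,\tau^2]$.

\begin{thm}\label{t:low}
Let $X$ have rank at most $d$, and put $\mathcal E=Cd\tau^2(d/m)^{1/18}$. With probability at least $1-Cm^{-3}$,
\[
\mathcal L-\mathcal E\le\inf_\psi L(\psi[S]^2,A)\le L(\eta^*[S]^2,A)\le\mathcal L+\mathcal E .
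\]
Also $\mathcal L-\mathcal E\le\Risk^*(X)\le\Risk(\MDSp,X)\le\mathcal L+\mathcal E$.
\end{thm}

For fixed $d$, the Borel--Cantelli lemma recovers the optimality of $\eta^*$ and its limiting loss, as found in \cite{PG}. The condition $d=o(n)$ cannot be relaxed.

\begin{thm}\label{t:fail}
If $m^{4/5}\le d\le\min(m,p)$, then some $X$ of rank $d$ has
$\Reg(\MDSp,X)\ge c\,d\tau^2(d/m)^5$.
\end{thm}

\begin{crl}\label{c:minimax}
The minimax risk over clouds of rank at most $d$ lies between $cd\tau^2$ and $Cd\tau^2$. \MDSs{} attains it up to a factor $1+o(1)$, uniformly in $d$ and $p$. If $d=o(n)$, it equals $(1+o(1))\,d\sigma^2\max(\beta,\sqrt\beta)$. The worst-case regret of \MDSp{} is $o(d\tau^2)$ if and only if $d=o(n)$.
\end{crl}

Finally, the rate in Theorem \ref{t:main} has to be logarithmic.

\begin{thm}\label{t:log}
Let $m\le p$. For every algorithm $\hat G$ there is an $X$ of rank at most $m/2$ with
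$\Reg(\hat G,X)\ge c\,\beta\sigma^2m/\log^2m$.
\end{thm}

\section{Discussion}\label{s:disc}

\emph{Why the bulk matters.} The constant output $G=(\|X\|_*/m)^2I$, a regular simplex, shows that
\begin{equation}\label{simplex}
\Risk^*(X)\le\|X\|_F^2-\|X\|_*^2/m .
\end{equation}
With $d$ equal singular values, this removes a fraction $d/m$ of the loss of the zero embedding, however weak the signal is. \MDSp{} cannot obtain this gain from the few eigenvalues that leave the bulk.

\medskip\noindent
\emph{The noise level.} Theorem \ref{t:main} is false if $\sigma$ is unknown. For $p=m$, pure noise of level $\sigma$ has the same law as a Gaussian cloud observed in noise of level $\sigma/\sqrt2$. Regret $o(m\sigma^2)$ in the first case forces $\E\tr\hat G=o(m\sigma^2)$. By \eqref{simplex}, the regret in the second case is then of order $m\sigma^2$.

\medskip\noindent
\emph{What remains open.} For fixed $\beta\le1$, the best worst-case regret lies between the orders $m\tau^2/\log^2m$ and $m\tau^2\eps_m$. We do not determine the exact power of the logarithm. The exponent $1/18$ is not optimized. The tuning of \MDSs{} is chosen for the proof and is not meant for practical sample sizes.

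\section{Proofs}\label{s:proofs}

\subsection{Preliminaries}

For a standard Gaussian $a\times b$ matrix $Z$ we have $\E\|Z\|\le\sqrt a+\sqrt b$, and $\|(ZZ^\T)^{1/2}-\sqrt b\|\le\sqrt a+t$ except with probability $2e^{-t^2/2}$ \cite{DS}. A $1$-Lipschitz function of $Z$ is within $t$ of its mean, with the same exceptional probability.

The function $\sqrt L$ is a metric, bounded by $\|G^{1/2}-A^{1/2}\|_F$. The function $\tr(G^{1/2}AG^{1/2})^{1/2}=\tr(X^\T GX)^{1/2}$ is concave and increasing in $G$. Hence $L$ is convex in $G$, and $L(G+G',A)\le L(G,A)+\tr G'$ for $G'\succeq0$. For a projection $P$, the Procrustes form gives $L(PGP,PAP)\le L(G,A)$.

For $G\succ0$, write $A=X_0X_0^\T$ with $X_0$ of full column rank, and let $T=X_0(X_0^\T GX_0)^{-1/2}X_0^\T$ and $B=I-T$. Direct calculation gives
\begin{equation}\label{grad}
\nabla_GL=B,\qquad TGT=A,\qquad L=\tr BGB .
\end{equation}

We also use the metric $D(A,A')=\min_O\|A^{1/2}-A'^{1/2}O\|$, with $O$ orthogonal. Clearly $L\le mD^2$, and $\big|\|A^{1/2}u\|-\|A'^{1/2}u\|\big|\le D$ for unit vectors $u$.

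\begin{lem}\label{l:D}
\textup{(a)} $D(A,A')\le\|A-A'\|^{1/2}$, and $D(MM^\T,M'M'^\T)\le2\|M-M'\|$.

\textup{(b)} If $A'u=y^2u$, $y\geq 0$ and $\|u\|=1$, then $\|(A^{1/2}-y)u\|\le2D(A,A')$.
\end{lem}
\begin{proof}
The first bound follows from the standard inequality $\|A^{1/2}-A'^{1/2}\|\le\|A-A'\|^{1/2}$. For the second, pad and rotate so that $M=[M_1,0]$ and $M'=[M_1',M_2']$ with $M_1,M_1'$ square, and pass through $M_1'M_1'^\T$.

For (b), let $v=O^\T u$ with the optimal $O$. Both $A^{1/2}v-yu$ and $A^{1/2}u-yv$ have norm at most $D$. So $(A^{1/2}-y)(u+v)$ and $(A^{1/2}+y)(u-v)$ have norm at most $2D$, and hence so does $(A^{1/2}-y)(u-v)$. Add the first and the last.
\end{proof}

Let $P_X$ project onto the row space of $X$, and put
\[
r=1+\big(\|ZP_X\|+\|(ZZ^\T)^{1/2}-\sqrt p\|\big)/\sqrt m,\qquad\Omega=\{r\le6\}.
\]
Then $r\le4+2t/\sqrt m$ except with probability $3e^{-t^2/2}$, and $\|ZZ^\T-p\|\le2r^2\tau^2$.

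\begin{lem}\label{l:close}
$D(S,A+p)\le Cr\sqrt m$ and $D(s[S]^2,A)\le Cr\tau$.
\end{lem}
\begin{proof}
Write $S=FF^\T+W$, with $F=X+ZP_X$ and $W=Z(I-P_X)Z^\T$. The factor $[F,W^{1/2}]$ of $S$ is within $Cr\sqrt m$ of $[X,\sqrt pI]$, which gives the first bound. Next, $\|W-p\|\le Cr^2\tau^2$, and this also bounds the negative part of $S-p$. So $\|s[S]^2-FF^\T\|\le Cr^2\tau^2$. Apply Lemma \ref{l:D}(a).
\end{proof}

Call $\psi$ \emph{tame} if $|\psi-s|\le C\tau$. By Lemma \ref{l:close}, a tame shrinker satisfies
\begin{equation}\label{tame}
L(\psi[S]^2,A)\le Cr^2m\tau^2 .
\end{equation}
We use this bound on all exceptional events. Since $s'\le1+\sqrt p/\tau\le2\tau/\sqrt m$, every $\psi_\vartheta$ is tame.

\begin{lem}\label{l:mod}
The shrinker $\eta^*$ is tame, and $|\eta^*(y)-\eta^*(y')|\le C\tau(\Delta^{1/4}+\Delta)$, where $\Delta=|y-y'|/\sqrt m$.
\end{lem}
\begin{proof}
In \eqref{eta}, both $\eta^{*2}=z-\ell(\sqrt z)$ and $s^2$ are $z+O(\tau^2)$. Below $y_+$ we have $s^2\le3\tau^2$. This proves tameness.

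Let $z_0=\sqrt{mp}$. Then $0\le d\eta^{*2}/dz\le2$ and $v:=y^2-y_+^2=(z-z_0)^2/z$. So $z-z_0$ is a concave increasing function of $v$, lying between $v$ and $v+\sqrt{z_0v}$. On $[y_+,y_++\sqrt m]$, increments of $v$ are at most $C\tau^2\Delta$. Hence increments of $\eta^{*2}$ are at most $C\tau^2\Delta^{1/2}$. For larger $y$ we have $z\ge z_0+2\tau^2$. There $\eta^{*2}\ge cz$ and $dz/dv\le C$, so $d\eta^*/dy\le Cy/\sqrt z\le C\tau/\sqrt m$.
\end{proof}

If $M$ and $M'$ have eigenpairs $(y_i^2,u_i)$ and $(y_j'^2,u_j')$, and $\pi_{ij}=\langle u_i,u_j'\rangle^2$, then
\begin{equation}\label{couple}
\|\psi[M]-\psi'[M']\|_F^2=\sum_{i,j}\pi_{ij}(\psi(y_i)-\psi'(y_j'))^2
\end{equation}
for any two shrinkers $\psi,\psi'$. The matrix $\pi$ is doubly stochastic. By Lemma \ref{l:D}(b), each row sum and each column sum of $\pi_{ij}(y_i-y_j')^2$ is at most $4D(M,M')^2$.

\subsection{Piecewise constant shrinkers are nearly optimal}

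In this subsection $X$ is random: it is a fixed matrix multiplied on both sides by independent Haar orthogonal matrices. The Bayes risk given $Y$ is a lower bound for $\Risk^*$.

Every pair $(O_1,O_2)$ with $O_1YO_2=Y$ preserves the posterior and the event $\Omega$. These pairs include the sign changes of each singular pair and the rotations of $\ker S$. Averaging $G$ over this group does not increase the convex posterior risk. The positive singular values of $Y$ are almost surely distinct, so the average has the form $\psi[S]^2$. Therefore
\begin{equation}\label{bayes}
\Risk^*\ge\E\inf_\psi\E\big[L(\psi[S]^2,A)\mathbf 1_\Omega\mid Y\big].
\end{equation}

\begin{lem}\label{l:box}
Let $\Pi=\diag(s_i)\succ0$, and let $A$ be random with $D(A,\Pi^2)\le\rho$. The infimum of $\E L(G,A)$ over $G=\diag(\eta_i^2)$, $\eta_i\ge0$, is attained with $|\eta_i-s_i|\le11\rho$ for all $i$.
\end{lem}
\begin{proof}
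It suffices to prove the bound for a minimizer over $\eta_i\ge\eta_0$, with $\eta_0>0$ arbitrarily small. By \eqref{grad}, such a minimizer has $\E T_{ii}\le1$, with equality if $\eta_i>\eta_0$. Since $\eta_iT_{ii}\le A_{ii}^{1/2}\le s_i+\rho$, we get $\eta_i\le s_i+\rho$.

For the lower bound we may assume $s_i\ge5\rho$. Write $A=FF^\T$ with $F=\Pi+W$ and $\|W\|\le\rho$. Then $F=TG^{1/2}O$ for an orthogonal $O$. Let $\mathcal J=\{j:s_j>2s_i\}$. The block $F_{\mathcal{JJ}}$ has least singular value at least $s_i$. So there is a vector $w=e_i+w'$, with $w'$ supported on $\mathcal J$ and $\|w'\|\le\rho/s_i$, such that $Fw$ vanishes on $\mathcal J$. Thus $Fw=s_ie_i+e$, with $e$ supported off $\mathcal J$ and $\|e\|\le2\rho$. Put $z=G^{1/2}Ow$, so that $Tz=Fw$. By Cauchy--Schwarz,
\[
(s_i-2\rho)^2\le(e_i^\T Tz)^2\le T_{ii}\,z^\T Tz\le T_{ii}\|w\|\,\|G^{1/2}Fw\|\le T_{ii}(s_i+\rho)(\eta_i+6\rho).
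\]
Hence $T_{ii}\ge(s_i-5\rho)/(\eta_i+6\rho)$, and $\E T_{ii}\le1$ gives the claim.
\end{proof}

\begin{lem}\label{l:step}
There is a tame shrinker $\bar\eta$, depending on $Y$, the cells and the $x_i$, which is constant on each of at most $C\lambda^8$ cells, equals $s$ elsewhere, and satisfies
\[
\E L(\bar\eta[S]^2,A)\le\Risk^*+Cm\tau^2/\lambda .
\]
\end{lem}
\begin{proof}
The cells are a function of $(Y,Z')$, so conditioning on them does not change the posterior. Write $\E_Y$ for posterior expectation. Work in the singular bases of $Y$, and let $s_i=s(y_i)$.

By \eqref{tame}, \eqref{bayes} and Lemmas \ref{l:close} and \ref{l:box}, there is a rule $G=\diag(g_i)$ with $|\sqrt{g_i}-s_i|\le C\tau$ and $\E L(G,A)\le\Risk^*+C\tau^2$. Adding $\tau/m$ to each $\sqrt{g_i}$, we may assume $G\succ0$. By Lemma \ref{l:close}, all $y_i$ exceed $\sqrt p-C\sqrt m$ except with probability $Ce^{-cm}$. For the exceptional $Y$ we take $\bar\eta=s$.

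\emph{Step 1: construction.} Let $V=(A+p)^{1/2}$, and let $Q_y$ be its spectral projection for $[y-\lambda\sqrt m,y+\lambda\sqrt m]$. Call $y\ge\sqrt p-C\sqrt m$ \emph{heavy} if $y\le\sqrt p+\lambda^2\sqrt m$ or $\operatorname{rank}Q_y>m/\lambda^2$. Call a cell heavy if it contains a heavy point.

A $3\lambda\sqrt m$-separated set of points with $\operatorname{rank}Q_y>m/\lambda^2$ has at most $\lambda^2$ elements. So the heavy cells form at most $\lambda^2+1$ intervals, of total length at most $C\lambda^3\sqrt m$. In particular there are at most $C\lambda^8$ heavy cells.

We identify a cell $I$ with $\{i:y_i\in I\}$. On a nonempty heavy cell, let $\bar\eta^2$ be the mean $\bar g_I$ of the $g_i$, $i\in I$. Elsewhere let $\bar\eta=s$. This shrinker is tame. Put $\bar G=\bar\eta[S]^2=\diag(\bar g_i)$, let $B$ be the gradient \eqref{grad} at $\bar G$, and set
\[
b_i=\E_YB_{ii},\qquad t_i=\E_Y(B\bar GB)_{ii}.
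\]
Then $\sum t_i=\E_YL(\bar G,A)\le Cm\tau^2\E_Yr^2$. By convexity,
\begin{equation}\label{convex}
\E_YL(\bar G,A)-\E_YL(G,A)\le\sum_ib_i(\bar g_i-g_i).
\end{equation}

\emph{Step 2: integration by parts.} Let $\xi_i=\E_YX_{ii}$, with $\xi_i=y_i=0$ for $i>p$. The posterior has density proportional to $e^{\langle X,Y\rangle}$ with respect to the invariant measure. For distinct $i,j\le\min(m,p)$, rotate rows $i,j$ and columns $i,j$ of $X$ by the same angle, and let $\partial$ be the derivative at angle zero. Then
\[
\mathcal S:=\partial\langle X,Y\rangle=(y_i-y_j)(X_{ij}+X_{ji}),\qquad
\partial\mathcal S=-2(y_i-y_j)(X_{ii}-X_{jj}).
\]
Invariance gives $\E_Y\partial f=-\E_Yf\mathcal S$ for smooth $f$. Taking $f=\mathcal S$,
\begin{equation}\label{fisher}
0\le\E_Y\mathcal S^2\le2(y_i-y_j)(\xi_i-\xi_j).
\end{equation}
If $i\le p<j$, we rotate only the rows. Then $\mathcal S=y_iX_{ji}$ and $\E_Y\mathcal S^2=y_i\xi_i$. If $i,j>p$, rotating the rows gives $\mathcal S=0$. So \eqref{fisher} holds for all pairs, and $\xi_i$ is a nondecreasing function of $y_i$.

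If $i,j$ lie in one heavy cell, the rotation commutes with $\bar G$. It therefore conjugates $B$, and $\partial B_{ij}=B_{jj}-B_{ii}$. Taking $f=B_{ij}$ and using Cauchy--Schwarz,
\begin{equation}\label{key}
(b_i-b_j)^2\le2(y_i-y_j)(\xi_i-\xi_j)\,\E_YB_{ij}^2 .
\end{equation}

We also need
\begin{equation}\label{xi}
|\xi_i-\xi_j|\le5|y_i-y_j|+C\sqrt m\,\E_Yr^2 .
\end{equation}
If $p\le Cm$, this follows from $|X_{ii}-y_i|\le\|Z\|\le Cr\sqrt m$. Otherwise all $y_i\ge\sqrt p/2$. We have $y_iX_{ii}=y_i^2-(ZX^\T)_{ii}-(ZZ^\T)_{ii}$, and $\|X^\T e_i\|\le Crs_i$ by Lemma \ref{l:close}. Hence
\[
|X_{ii}-(y_i-p/y_i)|\le Cr^2(\sqrt m\,s_i+\tau^2)/y_i\le Cr^2\sqrt m,
\]
and $y-p/y$ is $5$-Lipschitz in this range.

\emph{Step 3: heavy cells.} On a heavy cell $I$ the numbers $\sqrt{g_i}$ vary by at most $C\tau$, so $\sum_I(g_i-\bar g_I)^2\le C\tau^2|I|\bar g_I$. Let $\bar b_I$ be the mean of the $b_i$ over $I$, and $\osc_I\xi$ the range of the $\xi_i$. By \eqref{key},
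\[
\sum_I(b_i-\bar b_I)^2=\frac1{2|I|}\sum_{i,j\in I}(b_i-b_j)^2\le\frac{\lambda^{-5}\sqrt m\,\osc_I\xi}{|I|\,\bar g_I}\sum_It_i .
\]
As $\sum_I(\bar g_I-g_i)=0$, the cell contributes at most $C\tau(\lambda^{-5}\sqrt m\,\osc_I\xi\sum_It_i)^{1/2}$ to \eqref{convex}. By monotonicity and \eqref{xi}, the sum of $\osc_I\xi$ over heavy cells is at most $C\lambda^3\sqrt m\,\E_Yr^2$. By Cauchy--Schwarz, the heavy cells contribute at most $Cm\tau^2\lambda^{-1}\E_Yr^2$ in total.

\emph{Step 4: the other cells.} Here $\bar g_i=s_i^2=y_i^2-p+\tau^2$ and $s_i\ge\lambda\tau$. By \eqref{grad}, $A_{ii}=\bar g_i-2\bar g_iB_{ii}+(B\bar GB)_{ii}$. Since $|\bar g_i-g_i|\le C\tau s_i$,
\begin{equation}\label{light}
|b_i(\bar g_i-g_i)|\le C\tau\,\E_Y|A_{ii}-s_i^2|/s_i+Ct_i/\lambda .
\end{equation}
Expanding $S_{ii}$ gives $|A_{ii}-s_i^2|\le2|u^\T ZX^\T u|+Cr^2\tau^2$, where $u=e_i$.

Let $Q=Q_{y_i}$ and $u'=u-Qu$. Lemmas \ref{l:D}(b) and \ref{l:close} give $\|(V-y_i)u\|\le Cr\sqrt m$, so $\|u'\|\le Cr/\lambda$. Write $A=(y_i^2-p)+2y_i(V-y_i)+(V-y_i)^2$ and use $y_i\sqrt m\le s_i\tau+\tau^2$. This gives
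\[
\|X^\T u'\|^2\le Cr^2(s_i^2/\lambda^2+y_i\sqrt m/\lambda+m)\le Cr^2s_i^2/\lambda^2 .
\]
Let $\omega$ be the largest norm of $QZ$ restricted to the range of $X^\T Q$, over all spectral projections $Q$ of $V$ that correspond to intervals and have rank at most $m/\lambda^2$. Given $X$, these are at most $m^2$ Gaussian matrices with both sides at most $m/\lambda^2$. So $\E\omega^2\le Cm/\lambda^2$. Now
\[
|u^\T ZX^\T u|\le|u^\T QZX^\T Qu|+|u'^\T ZX^\T Qu|+|u^\T ZX^\T u'|\le Cr^3s_i(\omega+\sqrt m/\lambda).
\]
Thus $|A_{ii}-s_i^2|/s_i\le Cr^3(\omega+\tau/\lambda)$, and the sum of \eqref{light} has expectation at most $Cm\tau^2/\lambda$. Taking expectations in \eqref{convex} completes the proof.
\end{proof}

\subsection{Estimating and minimizing the loss}

The three lemmas below hold with probability at least $1-Ce^{-cm}$, for every $X$. Put $A_\eps=A+\eps^2\tau^2$.

\begin{lem}\label{l:transfer}
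We have $\|\psi[S]-\psi[S_1]\|_F^2\le Cm\tau^2/\lambda^2$ for $\psi=\eta^*$, and for every tame $\psi$ that on each cell is either constant or equal to $s$.
\end{lem}
\begin{proof}
We first show $D(S,S_1)\le C\alpha\sqrt m$. If $p\le Cm$, this follows from Lemma \ref{l:D}(a). Otherwise let $F=Y+\alpha Z'P_Y$, where $P_Y$ projects onto the row space of $Y$. With the stated probability,
\[
\|F-Y\|\le C\alpha\sqrt m,\qquad FF^\T\succeq p/16,\qquad\|S_1-FF^\T\|\le C\alpha^2\tau^2,
\]
as in Lemma \ref{l:close}. The square roots of $S_1$ and $FF^\T$ then differ by at most $C\alpha^2\tau^2/\sqrt p\le C\alpha^2\sqrt m$, which proves the claim.

So $\sum\pi_{ij}(y_i-y_j')^2\le C\alpha^2m^2$ in \eqref{couple}. For $\eta^*$, Lemma \ref{l:mod} and Jensen's inequality give the bound $Cm\tau^2\alpha^{1/2}$. For the other shrinkers, the pairs in different cells have $\pi$-mass at most $2m/\lambda^2+C\alpha^2\lambda^{14}m\le Cm/\lambda^2$. Moreover $|\psi(y_i)-\psi(y_j')|$ is at most $|s(y_i)-s(y_j')|$, plus $C\tau$ for these pairs.
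\end{proof}

\begin{lem}\label{l:est}
For $\psi=\eta^*$, and for all $\psi_\vartheta$ with $m\vartheta\in\mathbb Z^N$,
\[
|\hat L(\psi)-L(\psi[S_1]^2,A_\eps)|\le Cm\tau^2\lambda^{-40}.
\]
\end{lem}
\begin{proof}
We have $Y_2=X+\kappa\zeta$, where the real and imaginary parts of $\zeta$ are independent standard Gaussian matrices, independent of $Y_1$. Lemma \ref{l:close}, applied to $Y_1/\sqrt{1+\alpha^2}$, gives $D(\Pi^2,A)\le C\tau$ with the stated probability. Condition on such a $Y_1$; this fixes the candidates. Since $\Pi\succeq\tau$, for a suitable $\Lambda$ we have
\begin{equation}\label{sandwich}
(\eps^2/\Lambda)\,\Pi^2\preceq A_\eps\preceq\Lambda\Pi^2 .
\end{equation}
Work in a basis where $\Pi=\diag(s_i)$ and $H=\diag(\eta_i)$. Define the norm $|M|^2=\sum|M_{ij}|^2/(s_i+s_j)^2$. Then $|M|$ is at most both $\|\Pi^{-1}M\|_F$ and $\|M\Pi^{-1}\|_F$. As $\eta_i\le Cs_i$,
\begin{equation}\label{HS}
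\int_0^\infty\|R_w^{1/2}MR_w^{1/2}\|_F^2\,dw=\frac\pi2\sum_{\eta_i\eta_j>0}\frac{|M_{ij}|^2\,\eta_i\eta_j}{s_is_j(\eta_is_i+\eta_js_j)}\le C|M|^2 .
\end{equation}

\emph{Bias.} Put $E=\Pi^2-A_\eps$ and $M_w=R_w^{1/2}ER_w^{1/2}$. Writing $A=(\Pi+W)(\Pi+W)^\T$ with $\|W\|\le C\tau$ shows $|E|\le C\sqrt m\,\tau$. By \eqref{sandwich} and $R_w\preceq\Pi^{-2}$, the spectrum of $M_w$ lies in $[-\Lambda,1-\eps^2/\Lambda]$. The identity $\tr M^{1/2}=\pi^{-1}\int_0^\infty\log\det(I+M/w^2)\,dw$ gives
\[
\tr(HA_\eps H)^{1/2}=\tr H\Pi+\frac1\pi\int_0^\infty\log\det(I-M_w)\,dw .
\]
Let $\varphi(t)=-\log(1-t)-t=t^2\int_0^1z(1-zt)^{-1}dz$. Since $\int_0^\infty R_w\,dw=\frac\pi2H\Pi^{-1}$,
\[
L(H^2,A_\eps)=\tr\Big[(H-\Pi)^2+(H-\Pi)\Pi^{-1}E+\frac2\pi\int_0^\infty\varphi(M_w)\,dw\Big].
\]
On $[-\Lambda,1-\eps^2/\Lambda]$ we have $|\mathcal T|\le2e^{-ck\eps}$. So there $|\varphi(t)-\mathcal P(t)|\le C\eps^{-2}e^{-ck\eps}t^2\le\lambda^{-40}t^2$, once $C_0$ is large in terms of $c_0$. By \eqref{HS}, the value of $\hat L(\psi)$ at $\zeta=0$ is within $Cm\tau^2\lambda^{-40}$ of $L(H^2,A_\eps)$.

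\emph{Fluctuation.} Let
\[
\Gamma=\{\zeta:\ \|\zeta P_X\|\le C\sqrt m,\ \ \|\zeta\|\le Cy_+,\ \ \|\zeta\zeta^\T\|\le C\tau^2\}.
\]
This set has probability at least $1-Ce^{-cm}$. For the last condition, stack the real and imaginary parts into a $2m\times p$ matrix. Its Gram matrix is $p+O(\tau^2)$, and the term $p$ cancels in $\zeta\zeta^\T$.

Both $\Gamma$ and the law of $\zeta$ are invariant under $\zeta\mapsto e^{\mathrm i\theta}\zeta$, and $\hat L(\psi)$ is the real part of a holomorphic polynomial in $\zeta$. So $\E[\hat L(\psi)\mid\Gamma]$ is exactly its value at $\zeta=0$.

Now $\tilde E=E-\kappa(X\zeta^\T+\zeta X^\T)-\kappa^2\zeta\zeta^\T$, and $\|\Pi^{-1}X\|\le C$. For $\zeta,\zeta'\in\Gamma$ this gives
\[
\|R_w^{1/2}\tilde ER_w^{1/2}\|\le C\kappa^2,\quad
|\tilde E|\le C\kappa^2\sqrt m\,\tau,\quad
|\tilde E(\zeta)-\tilde E(\zeta')|\le\frac{C\kappa^2\tau}{\sqrt m}\|\zeta-\zeta'\|_F .
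\]
For $j\ge2$ and matrices of norm at most $b$, telescoping gives
\[
|\tr M^j-\tr M'^j|\le jb^{j-2}\|M-M'\|_F(\|M\|_F+\|M'\|_F).
\]
The coefficients of $\mathcal T$ are at most $C^k$, because $|\mathcal T|\le1$ on $[-1,0]$. The same bound follows for $\mathcal P$. The linear term of \eqref{Lhat} changes by at most $C\sqrt m\,\tau|\tilde E(\zeta)-\tilde E(\zeta')|$. With \eqref{HS}, we conclude that $\hat L(\psi)$ is Lipschitz on $\Gamma$ with constant $(C\kappa^2)^{k+1}\tau^2$. This is at most $m^{1/4}\tau^2$ for small $c_0$.

Extend $\hat L(\psi)$ from $\Gamma$ with the same Lipschitz constant. The mean of the extension is within $Cm^{1/4}\tau^2$ of $\E[\hat L(\psi)\mid\Gamma]$. By Gaussian concentration, $\hat L(\psi)$ is within $Cm^{3/4}\tau^2$ of its value at $0$ on $\Gamma$, except with probability $2e^{-m/2}$. Take a union bound over the $(m+1)^N+1$ shrinkers.
\end{proof}

\begin{lem}\label{l:opt}
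Let $f(\vartheta)=L(\psi_\vartheta[S_1]^2,A_\eps)/(m\tau^2)$. From $O(\lambda^{34})$ values of $\hat L$ one can compute $\hat\vartheta$ with $m\hat\vartheta\in\mathbb Z^N$ and $f(\hat\vartheta)\le\min f+C\eps$.
\end{lem}
\begin{proof}
The function $f$ is convex, and $0\le f\le C$. Hence its minimum over $\mathcal Q=[\eps,1-\eps]^N$ is at most $\min f+C\eps$. Within distance $\eps/2$ of $\mathcal Q$, its partial derivatives are at most $C/\eps$ in absolute value.

Also, $f$ is the minimum over $O$ of $\|\psi_\vartheta[S_1]-A_\eps^{1/2}O\|_F^2/(m\tau^2)$. In the same region, each of these functions has second derivative at most $C\eps^{-3/2}$ in $\vartheta_I$. Indeed, on $I$ the affine function $\psi_\vartheta^2$ is at least $\eps s_I^2/2$ and has slope at most $C\tau s_I$, while $|(A_\eps^{1/2}O)_{ii}|\le Cs_I$.

Form difference quotients of $\hat L/(m\tau^2)$ with increment $\lambda^{-20}$, rounding the arguments to the grid. By Lemma \ref{l:est}, they give each partial derivative of $f$ within $C\lambda^{-18}$. With these gradients, run $j=\lceil\lambda^{24}\rceil$ steps of projected gradient descent on $\mathcal Q$, with step size $\eps/\sqrt j$. Telescoping the squared distances to a minimizer shows that the average iterate has value at most
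\[
\min\nolimits_{\mathcal Q}f+CN/(\eps\sqrt j)+CN\lambda^{-18}\le\min f+C\eps .
\]
Let $\hat\vartheta$ be this average, rounded to the grid.
\end{proof}

\subsection{\MDSp{} in growing dimension}

By equivariance, assume $X=\sum_{i\le d}x_ie_ie_i^\T$. Let $J$ be the infinite matrix whose only nonzero entries are
\[
J_{ii}=\sqrt{x_i^2+p}\ \ (i\le d),\quad J_{ii}=\sqrt{(p-i+1)_+}\ \ (i>d),\quad J_{i+d,i}=\sqrt{(m-d-i+1)_+}\,.
\]

\begin{lem}[cf.\ \cite{BV}]\label{l:band}
There are random orthogonal $O_1,O_2$, with $O_1X=X$, such that $O_1YO_2$ is within $C(\sqrt d+t)$ in norm of the upper left $m\times p$ corner of $J$, except with probability $Cme^{-t^2/2}$.
\end{lem}
\begin{proof}
Apply Lemma \ref{l:close} to the first $d$ rows. A rotation of the columns, depending only on these rows, brings them to the form $[F,0]$, with $F$ within $C(\sqrt d+t)$ of $\diag(\sqrt{x_i^2+p})$.

For $i=1,2,\dots$, rotate rows $i+d,\dots,m$ to clear column $i$ below row $i+d$. Then rotate columns $i+d,\dots,p$ to clear row $i+d$ to the right of the diagonal. Skip a step if its row or column does not exist. Each rotation leaves the unexamined entries i.i.d.\ Gaussian.

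Below the first $d$ rows, the result has $\chi$ variables with $J_{ii}^2$ and $J_{i+d,i}^2$ degrees of freedom on the two diagonals, standard Gaussians between them, and zeros elsewhere. The Gaussian part is a sum of two block diagonal arrays with blocks of size at most $d$. Each block has norm at most $C(\sqrt d+t)$, and each $\chi$ variable is within $1+t$ of the entry of $J$, except with probability $2e^{-t^2/2}$.
\end{proof}

\begin{lem}\label{l:noise}
With probability at least $1-Cm^{-3}$, the singular values $z_i$ of $Z$ satisfy $\sum_i\eta^*(z_i)^2\le C\tau^2m^{-1/18}$.
\end{lem}
\begin{proof}
Let $q=\min(m,p)$, and let $j$ be the number of $z_i$ above $y_+$. We claim $j\le Cm^{1/4}\lambda^2$. This is trivial if $q\le C\lambda^2$. Otherwise use Lemma \ref{l:band} with $d=1$ and $x_1=0$, so that $Z$ is equivalent to a matrix within $\lambda$ of the corner of a bidiagonal $J$.

The rows of $J$ beyond $2\lambda\sqrt q+1$ form a matrix of norm at most $y_+-\lambda$. Any $l-1$ consecutive rows have squared norm at most $m+p+2\sqrt{mp}\cos(\pi/l)$, by comparison with a tridiagonal Toeplitz matrix. So they too have norm at most $y_+-\lambda$ if $l=\lfloor cq^{1/4}\lambda^{-1/2}\rfloor$. Deleting $C\lambda\sqrt q/l$ rows leaves a direct sum of such pieces, and interlacing proves the claim.

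For each $i$, the sum $z_1+\dots+z_i$ is $\sqrt i$-Lipschitz with mean at most $iy_+$. Hence $\sum_{i\le j}(z_i-y_+)\le\lambda\sqrt j$ with the stated probability. By Lemma \ref{l:mod} and Cauchy--Schwarz,
\[
\sum\eta^*(z_i)^2\le C\tau^2m^{-1/4}j^{3/4}\lambda^{1/2}\le C\tau^2m^{-1/16}\lambda^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:low}]
Put $\delta=(d/m)^{1/3}$ and $h=\delta^{5/6}$, so that $\mathcal E=Cd\tau^2\delta^{1/6}$. By \eqref{tame}, we may assume that $\delta$ is small. We apply all Gaussian bounds with $t=\delta\sqrt m\ge m^{1/6}$, and work on $\Omega$.

Replace $Y$ by its band form. Each nonzero entry of $J$ outside the $m\times p$ corner is alone in its row and column, and is at most $y_+$. Appending these entries to $Y$ adds a direct summand which is orthogonal to $X$ and on which $\eta^*$ vanishes. With this convention, $\|Y-J\|\le C\delta\sqrt m$ on $\ell^2$.

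\emph{Step 1: a comparison matrix.} Along residues modulo $d$, the matrix $J$ splits into bidiagonal matrices $J_1,\dots,J_d$. Let $J_i^\infty$ have diagonal $(\sqrt{x_i^2+p},\sqrt p,\sqrt p,\dots)$ and constant subdiagonal $\sqrt m$. It dominates $J_i$ entrywise, and their entries in column $j$ differ by at most $\sqrt{(j+1)d}$.

The matrix $(J_i^\infty)^\T J_i^\infty$ is tridiagonal, with diagonal $(m+p+x_i^2,m+p,\dots)$ and off-diagonal $\sqrt{mp}$. So $\bar y_i=\|J_i^\infty\|$ equals $y_+$ if $x_i^2\le\sqrt{mp}$. Otherwise $\bar y_i^2=m+p+x_i^2+mp/x_i^2$, and the top right singular vector $\mathbf b_i$ is geometric with ratio $\varrho=\sqrt{mp}/x_i^2$. The left singular vector $\mathbf a_i=J_i^\infty\mathbf b_i/\bar y_i$ satisfies
\[
x_i\mathbf a_i(1)=\eta^*(\bar y_i),\qquad 0\le\mathbf a_i(j+1)\le\mathbf b_i(j).
\]
In both cases $\ell(x_i)=x_i^2-\eta^*(\bar y_i)^2$.

Call $i$ \emph{strong} if $\Delta_i=(\bar y_i-y_+)/\sqrt m>h$. Since $\bar y_i^2-y_+^2=\sqrt{mp}\,(1-\varrho)^2/\varrho$, a strong $i$ has $1-\varrho\ge c\sqrt h$. Hence
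\[
\|J_i\mathbf b_i-\bar y_i\mathbf a_i\|^2+\|J_i^\T\mathbf a_i-\bar y_i\mathbf b_i\|^2\le Cd/(1-\varrho^2)\le C\delta^2m .
\]
For each strong $i$, replace $J_i$ by $\bar y_i\mathbf a_i\mathbf b_i^\T+(I-\mathbf a_i\mathbf a_i^\T)J_i(I-\mathbf b_i\mathbf b_i^\T)$. Call the resulting matrix $J'$. Then $\|Y-J'\|\le C\delta\sqrt m$.

Deleting its first row shows that the second singular value of $J_i$ is at most $y_+$. As $C\delta<h$, the singular values of $J'$ above $y_++h\sqrt m$ are exactly the strong $\bar y_i$, with left vectors $\mathbf a_i$. In particular, $Y$ has at most $d$ singular values above $y_++2h\sqrt m$.

Let $X_0$ have columns $x_ie_i$, $i\le d$. Let $\bar X$ have columns $\eta^*(\bar y_i)\mathbf a_i$ for strong $i$, and $0$ otherwise. The columns of $X_0-\bar X$ are orthogonal to each other and to all strong $\mathbf a_i$. Their squared norms are $\ell(x_i)+O(\tau^2h^{1/2})$, by Lemma \ref{l:mod}.

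\emph{Step 2: upper bound.} Let $H=\sum_{i\le d}\eta^*(y_i)u_iu_i^\T$, and compare it with $(\bar X\bar X^\T)^{1/2}$ as in \eqref{couple}, for $M=YY^\T$ and $M'=J'J'^\T$. Only $d$ rows and $d$ columns of $\pi$ contribute. The values of $\eta^*$ omitted from the two matrices are at most $C\tau h^{1/4}$. So Lemma \ref{l:mod} gives $\|H-(\bar X\bar X^\T)^{1/2}\|_F^2\le Cd\tau^2h^{1/2}$. By the triangle inequality, $L(H^2,A)\le\mathcal L+Cd\tau^2h^{1/4}$.

Since $y_{d+i}\le z_i$, Lemma \ref{l:noise} shows that the other coordinates of \MDSp{} add at most $C\tau^2m^{-1/18}$ to the loss. Both errors are at most $\mathcal E$.

\emph{Step 3: the signal left in the bulk.} Let $I-P$ project onto the $u_i$ with $y_i>y_++2h\sqrt m$. By Lemma \ref{l:D}(b), each such $u_i$ is within $C\delta/h$ of the span of the strong $\mathbf a_j$. So $\|(I-P)(X_0-\bar X)\|_F\le C\sqrt d\,\tau\delta/h$.

Similarly $\|P\mathbf a_i\|\le C\delta/\Delta_i$ when $\Delta_i\ge4h$. With Lemma \ref{l:mod}, this gives $\|P\bar X\|_F\le C\sqrt d\,\tau(h^{1/4}+\delta/h)$. Therefore
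\begin{equation}\label{bulkmass}
\|PX_0\|_F^2\ge\mathcal L-Cd\tau^2\delta^{1/6}.
\end{equation}

\emph{Step 4: each bulk vector sees little signal.} Let $(y,u,v)$ be a singular triple of the $m\times p$ matrix $Y$ with $0<y\le y_++2h\sqrt m$. Deleting the $d$ rows or the $d$ columns that carry signal shows $y\ge|\sqrt p-\sqrt m|-C\delta\sqrt m$. Hence $y^2=m+p+2\sqrt{mp}\cos\theta+O(h\tau^2)$ for some real $\theta$.

Cut $u$ into blocks $u^1,u^2,\dots$ of length $d$. With $\nu=\diag(\sqrt{x_i^2+p})$, put $w_1=\sqrt m\,\nu u^1$ and $w_j=\sqrt{mp}\,u^j$ for $j\ge2$. Let $l=\lceil h^{-2/5}\rceil$. On the first $2l+2$ blocks, $Y$ agrees with $\bigoplus J_i^\infty$ up to $C\delta\sqrt m$. Eliminating $v$ from $Yv=yu$ and $Y^\T u=yv$ gives
\[
w_{j-1}+w_{j+1}=2\cos\theta\;w_j+O(h\tau^2),\qquad2\le j\le2l .
\]
For fixed $j\le l$, the sums $w_{j+1-i}+w_{j+1+i}$ obey the same recurrence in $i$. Since $|\sin i\theta|\le i|\sin\theta|$, solving it yields
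\[
w_1+w_{2j+1}=2\cos(j\theta)\,w_{j+1}+O(j^2h\tau^2).
\]
Average over $j\le l$ and use $\|u\|=1$. This gives $\|w_1\|\le C(l^{-1/2}+l^2h)\tau^2\le C\delta^{1/6}\tau^2$. Also $\|(\nu-\sqrt p)u^1\|\le C\sqrt m$, by Lemmas \ref{l:D}(b) and \ref{l:close} and $|y-\sqrt p|\le C\sqrt m$. Hence
\[
\|X_0^\T u\|^2=\langle(\nu-\sqrt p)u^1,(\nu+\sqrt p)u^1\rangle\le C\|w_1\|\le C\delta^{1/6}\tau^2 .
\]

If $p<m$, let $P_0$ project onto $\ker S$. In the original coordinates, write $Z=[Z_1,Z_2]$, where $Z_1$ has $d$ columns. Then $P_0X_0=-P_0Z_1$, and $\ker S$ lies in $\ker Z_2^\T$, which has dimension $m-p+d$ and is independent of $Z_1$. So $\|P_0X_0\|^2\le C(m-p+\delta^2m)$. As $P_0X_0$ has rank at most $\min(d,m-p)$, we get $\|P_0X_0\|_F^2\le C\delta^2m\,(m-p)$.

\emph{Step 5: lower bound.} Let $G=\psi[S]^2$ for any $\psi$, and $g=\tr PG$. Step 4 gives $\|G^{1/2}PX_0\|_F^2\le C\delta^{1/6}\tau^2g$. This matrix has rank at most $d$, so
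\[
L(G,A)\ge L(PGP,PAP)\ge\|PX_0\|_F^2+g-2(Cd\delta^{1/6}\tau^2g)^{1/2}\ge\|PX_0\|_F^2-Cd\tau^2\delta^{1/6}.
\]
With \eqref{bulkmass}, this proves the first assertion. The second follows from \eqref{tame}, \eqref{bayes} and the equivariance of \MDSp.
\end{proof}

\subsection{Optimality of \MDSs}

\begin{proof}[Proof of Theorem \ref{t:main}]
By equivariance we may give $X$ the prior of Lemma \ref{l:step}. Work on the intersection of $\Omega$ with the events of Lemmas \ref{l:transfer}--\ref{l:opt}.

Choose $K$ so that the constant values of $\bar\eta$ on crowded cells are available to $\psi_\vartheta$. Let $\vartheta$ reproduce these values, and give $\psi_\vartheta$ the value $s_I$ on the other crowded cells. The cells on which $\bar\eta\ne s$ and which are not crowded contain at most $C\lambda^8m/\lambda^{10}$ of the $y_j'$. Also, $s$ varies by at most $2\tau\lambda^{-5}$ on a cell. So $\|\psi_\vartheta[S_1]-\bar\eta[S_1]\|_F^2\le Cm\tau^2/\lambda^2$.

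All the losses involved are at most $Cm\tau^2$, and $L(A,A_\eps)\le m\eps^2\tau^2$. By the triangle inequality and Lemma \ref{l:transfer}, each of the replacements $S\to S_1$, $A\to A_\eps$ and $\bar\eta\to\psi_\vartheta$ changes a loss by at most $C\eps m\tau^2$. Lemma \ref{l:opt} therefore gives
\[
L(\psi_{\hat\vartheta}[S]^2,A)\le L(\bar\eta[S]^2,A)+C\eps m\tau^2 .
\]
Lemma \ref{l:est} gives $|\hat L(\psi)-L(\psi[S]^2,A)|\le C_1\eps m\tau^2$ for $\psi\in\{\eta^*,\psi_{\hat\vartheta}\}$, with $C_1$ absolute. Take $K'=2C_1$. The loss of the output is then at most
\[
\min\big\{L(\eta^*[S]^2,A),\ L(\bar\eta[S]^2,A)+C\eps m\tau^2\big\}.
\]
The output is always tame, so the exceptional event adds at most $Cm\tau^2e^{-cm}$ to the risk. Theorem \ref{t:low} and Lemma \ref{l:step} give the first inequality. The second follows from $\min(a^{1/18},\eps_m/a)\le\eps_m^{1/19}$, with $a=d/m$.
\end{proof}

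\subsection{Lower bounds}

\begin{proof}[Proof of Theorem \ref{t:fail}]
Let all $x_i$ equal $x=a\tau$, where $a=c_1(d/m)^2$ and $c_1$ is small. On $\Omega$ we have $\|S-ZZ^\T\|\le Ca\tau^2$. So $y_i>y_+$ implies $z_i>y_+-Ca\sqrt m$.

Deleting $j$ rows shows that $z_{j+1}\le y_+-j/(2\sqrt m)+a\sqrt m$, except with probability $2e^{-a^2m/2}$. Here $a^2m\ge c_1^2m^{1/5}$. Taking $j=\lceil Cam\rceil$, the embedding dimension $\hat r$ of \MDSp{} satisfies $\E\hat r\le d^2/(2m)$.

Projecting away from the $\hat r$ retained eigenvectors shows that the loss of \MDSp{} is at least $x^2(d-\hat r)$. By \eqref{simplex}, $\Risk^*\le x^2(d-d^2/m)$. So the regret is at least $x^2d^2/(2m)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:minimax}]
The minimax risk lies between $\sup_X\Risk^*(X)$ and $\sup_X\Risk(\MDSs,X)$. By Theorem \ref{t:low}, the former is at most $Cd\tau^2$. The same theorem, at rank $\min(d,\lfloor cm\rfloor)$, shows that it is at least $cd\tau^2$. The other claims now follow from Theorems \ref{t:main}--\ref{t:fail}.
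\end{proof}

\begin{proof}[Proof of Theorem \ref{t:log}]
We construct two priors that cannot be told apart, but call for embeddings of different sizes. In this proof $k=\lceil\log_2(2m)\rceil$, $b=1/(100k^2)$, $d=\lfloor m/2\rfloor$, and $a\le1/2$ is a small constant.

\emph{Step 1: the priors.} No polynomial of degree $k$ is within $b^{-1/2}/8$ of $t^{-1/2}$ on $[b,1]$. Such a polynomial would drop by at least $b^{-1/2}/4$ between $b$ and $4b$. But Markov's inequality for derivatives bounds the drop by $3b\cdot\frac{2k^2}{1-b}\cdot\frac98b^{-1/2}$, which is smaller.

By Hahn--Banach duality, there are probability measures $\nu_0,\nu_1$ on $[b,1]$, with the same first $k$ moments, such that $\int t^{-1/2}d(\nu_1-\nu_0)\ge b^{-1/2}/4$. As in \cite{WY}, let $\mu_\iota$ be $(b/t)\nu_\iota(dt)$, completed to a probability measure by an atom at $0$. The $\mu_\iota$ have the same first $k+1$ moments and mean $b$, and $\int\sqrt t\,d(\mu_1-\mu_0)\ge\sqrt b/4$.

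Under prior $\iota\in\{0,1\}$, let $X=\sum_{i\le d}x_iu_iv_i^\T$, with independent Haar frames $(u_i)$ and $(v_i)$, and $x_i=a\sqrt{mt_i}$ for i.i.d.\ $t_i\sim\mu_\iota$. Put $\theta=\|X\|_*/\sqrt m$ and $\Theta=am\sqrt b$. Then
\begin{equation}\label{sep}
\E_1\theta-\E_0\theta\ge\Theta/12,\qquad\operatorname{Var}_\iota\theta\le\Theta^2/m,\qquad\E_\iota\theta^2\le\E_\iota\|X\|_F^2\le\Theta^2 .
\end{equation}

\emph{Step 2: indistinguishability.} Change the law of one $x_i$ at a time. Condition on the other spikes and subtract them. Then $u_i$ and $v_i$ are uniform unit vectors in spaces of dimension at least $m/2$. Relative to pure noise, the squared $L^2$ distance between the two likelihood ratios is
\[
\sum_j\frac{(\E_1x_i^j-\E_0x_i^j)^2}{j!}\,\E\langle u_i,u_i'\rangle^j\,\E\langle v_i,v_i'\rangle^j\le\sum_{l>k+1}(2a^2)^{2l}\le4^{-k}.
\]
Here primes denote independent copies. Odd terms vanish, and for $j=2l$ we used $\E\langle u_i,u_i'\rangle^{2l}\le(2l-1)!!\,(2/m)^l$ and $((2l-1)!!)^2\le(2l)!$. So the two laws of $Y$ are within $m2^{-k}\le1/2$ in total variation.

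\emph{Step 3: the size of the embedding must match $\theta$.} Write $\hat G=g^2G_1$, with $g\ge0$ and $\tr G_1=1$. Let $W=(\|G_1^{1/2}X\|_*-\theta)_+$. By \eqref{simplex},
\begin{equation}\label{size}
L(\hat G,A)-\Risk^*(X)\ge(g-\theta)^2-2gW\ge\tfrac12(g-\theta)^2-2W^2-2\theta W .
\end{equation}
Condition on $x=(x_i)$. For a \emph{fixed} $G_1$, the function $O\mapsto\|G_1^{1/2}OX\|_*$ on $SO(m)$ is $a\sqrt m$-Lipschitz in the Frobenius norm. Its mean is at most $\theta$, by concavity in $G_1$. A $1$-Lipschitz function on $SO(m)$ is sub-Gaussian with variance proxy $C/m$ \cite{Me}. So $\E\exp(W^2/(Ca^2))\le2$ whenever $G_1$ is independent of $X$.

For the actual $G_1$, the Donsker--Varadhan inequality and data processing give
\[
\E[W^2\mid x]\le Ca^2\big(I(X;Y\mid x)+1\big)\le Ca^2(\|X\|_F^2+1),
\]
since the mutual information in the Gaussian channel is at most $\|X\|_F^2/2$.

By Step 2 and \eqref{sep}, $\sum_\iota\E_\iota(g-\E_\iota\theta)^2\ge c\Theta^2$. So the average of \eqref{size} over the two priors is at least $c\Theta^2-\Theta^2/m-Ca(\Theta^2+1)$. For small $a$ this is at least $cm^2/\log^2m$. In general units, that is $c\beta\sigma^2m/\log^2m$.
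\end{proof}

\section{Conclusion}
In white Gaussian noise of known level, eigenvalue shrinkage is asymptotically as good as any embedding method, whatever the dimension, aspect ratio and singular values of the point cloud. The shrinker of Peterfreund and Gavish suffices exactly when $d=o(n)$. Beyond that range an optimal shrinker can be learned from the distances in polynomial time, although only at a logarithmic rate.

\end{document}
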